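\documentclass[amsmath,amssymb,amsfonts]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ub}{\bar u}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Persistence and decay of expansion shock waves in the BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El, Hoefer and Shearer found, by matched asymptotics and computation, that
the Benjamin-Bona-Mahony (BBM) equation turns a hyperbolic tangent step of
small width $\eps$ into an expansion shock whose amplitude decays like
$1/t$. We prove that their composite solution is valid uniformly in space
and for all time, with maximum error of exact order $\eps^{2/3}$. On the
time scale $1/\eps$, we construct and justify expansion shocks for general
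profiles and general smooth fluxes. We then determine the eventual fate of
the BBM shock, without smallness or symmetry assumptions. It always
disappears, and its root mean square amplitude is $O(t^{-1/3})$. The
exponent $1/3$ is optimal for data of finite energy, whereas decay like
$1/t$ is possible only for real analytic data.
\end{abstract}

\maketitle

\section{Introduction}

The Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{bbm}
 u_t+uu_x=u_{xxt}
\end{equation}
is a normalised model for long waves in shallow water \cite{Per,BBM} and a
dispersive regularisation of the inviscid Burgers equation. In hyperbolic
theory, an increasing jump fails the Lax condition \cite{Lax} and opens at
once into a rarefaction wave. El, Hoefer and Shearer \cite{EHS} discovered
that (\ref{bbm}) behaves differently. For the data
\begin{equation}\label{data}
 u(x,0)=A\tanh(x/\eps),\qquad A>0,\quad 0<\eps\ll1,
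\end{equation}
their matched asymptotic expansions describe a stationary \emph{expansion
shock} of amplitude $A/(1+\frac12A\eps t)$, with a simple wave on each side.

The same authors extended the expansions to weak shocks of a Boussinesq
system \cite{EHS2}. With Congy, they classified the solutions of the BBM
equation for smoothed step data, including the asymmetric steps that shed
solitary waves \cite{CEHS}. Other singular BBM solutions were studied by
Gavrilyuk and Shyue \cite{GS}. The evidence for the decaying expansion
shock in \cite{EHS,EHS2,CEHS} is formal and numerical, and the construction
depends on a separation of variables that selects the hyperbolic tangent.
We know of no earlier error bound for it, nor of a theorem on its behaviour
as $t\to\infty$.

Three results are proved here. Theorem~\ref{t1} shows that the composite
solution of \cite{EHS} is valid for all $t\ge0$, finds the exact order of
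its error, and gives stability under arbitrary $H^1$ perturbations.
Theorem~\ref{t2} dispenses with separation of variables and treats general
profiles for
\begin{equation}\label{gbbm}
 u_t+f(u)_x=u_{xxt},
\end{equation}
where $f$ need not be convex. Theorem~\ref{t3} concerns every finite energy
solution of (\ref{bbm}) that passes from a negative state to a positive
one. It gives the lifetime of the shock and the optimal exponent of decay.
In particular, the $1/t$ law describes a long intermediate regime, but its
validity as $t\to\infty$ is lost under arbitrarily small smooth
perturbations of (\ref{data}).

Several tools are borrowed. The relative energy is that of Dafermos and
DiPerna \cite{Daf,DiP}, and its favourable sign on rarefaction waves is
familiar from viscous theory \cite{MN}. Combining energy and Hamiltonian
goes back to Benjamin \cite{Ben}. Localised versions of the BBM
conservation laws were used to study decay on a constant background in
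\cite{KM,ACKM}, and a weighted Hamiltonian was used for unique continuation
in \cite{CGN}. Our lower bound on the lifetime adapts Kaplan's test function
argument \cite{Kap}.

\section{Rarefactions and relative energy}

We write $\|\cdot\|$ for the $L^2$ norm in $x$ and
$K=(1-\partial_x^2)^{-1}$ for convolution with $\frac12e^{-|x|}$. With
$p=K(u^2/2)$, equation (\ref{bbm}) gives
\begin{equation}\label{pform}
 u_t=-p_x,\qquad u_{xt}=\tfrac12u^2-p .
\end{equation}
Moreover,
\begin{equation}\label{ppm}
 p+p_x=\frac12\int_x^\infty e^{x-y}u^2\,dy,\qquad
 p-p_x=\frac12\int_{-\infty}^xe^{y-x}u^2\,dy ,
\end{equation}
so that $|p_x|\le p$ and $p(x,t)\le e^{|x|}p(0,t)$.

Given far field values $u_\pm$, fix a smooth monotone function $b$ equal to
$u_\pm$ for $\pm x\ge1$. The finite energy class is $\X=b+H^1(\R)$. For
smooth $f$, equation (\ref{gbbm}) is the ordinary differential equation
$u_t=-\partial_xKf(u)$ in $\X$, with a locally Lipschitz right hand side.
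It therefore has a unique solution, which continues as long as it stays
bounded in $\X$.

\begin{lemma}\label{l1}
Let $u$ solve (\ref{gbbm}) and let $\ub$ be a $C^1$ curve in $\X$. Set
$w=u-\ub$ and $R=\ub_t+f(\ub)_x-\ub_{xxt}$. Then
\begin{equation}\label{energy}
 \frac12\frac{d}{dt}\|w\|_{H^1}^2
 +\int\ub_x\,[f(u)-f(\ub)-f'(\ub)w]\,dx=-\langle R,w\rangle .
\end{equation}
If $f(u)=u^2/2$, put $F=\ub w+w^2/2$ and $q=KF$. Then, for every $x_0$,
\begin{equation}\label{ham}
 \frac{d}{dt}\int_{x_0}^\infty\Big(\frac{\ub w^2}{2}+\frac{w^3}{6}\Big)dx
 =\frac12(q^2-q_x^2)(x_0,t)
 +\int_{x_0}^\infty\Big(\frac{\ub_tw^2}{2}-F\,KR\Big)dx .
\end{equation}
\end{lemma}

\emph{Proof.} Pair $w_t-w_{xxt}+(f(u)-f(\ub))_x=-R$ with $w$. The
$x$-derivative of $\int_0^w(f(\ub+s)-f(\ub))\,ds$ has zero integral, and
this gives (\ref{energy}). For (\ref{ham}), multiply $w_t=-q_x-KR$ by
$F=q-q_{xx}$ and integrate. \hfill$\square$

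For the BBM equation and a nondecreasing $\ub$, it follows that
\begin{equation}\label{mono}
 \|w(t)\|_{H^1}\le\|w(s)\|_{H^1}+\int_s^t\|R\|_{H^{-1}}\,dt',\qquad s\le t.
\end{equation}
The choice $\ub=b$ shows that BBM solutions with $u_-<u_+$ are global.

Now let $u_-<0<u_+$. The centred rarefaction wave is $k/t$, where
\[
 k(x,t)=\max\{u_-t,\min\{x,u_+t\}\}.
\]
We round off its corners on the dispersive length $\ell=(1+t)^{1/3}$. Fix a
smooth even probability density $\rho$ supported in $[-1,1]$, and let
\[
 h(x,t)=\int\rho(y)\,k(x-\ell y,t)\,dy,\qquad 0\le h_x\le1 .
\]
Choose $t_0\ge2$ so that $\ell\le t\min\{u_+,|u_-|\}$ for $t\ge t_0$. When
$u_\pm=\pm1$ we take $t_0=2$. For $t\ge t_0$ and $x\ge0$,
\begin{equation}\label{hform}
 h=u_+t+\ell\theta(z),\qquad h_x=\theta',\qquad
 h_t=u_+(1-\theta')+\dot\ell\,(\theta-z\theta'),\qquad
 z=\frac{x-u_+t}{\ell}.
\end{equation}
Here $\theta=\rho*\min\{\cdot,0\}$ equals $z$ for $z\le-1$ and vanishes for
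$z\ge1$. The side $x\le0$ is analogous. For $\tau\ge\ell^3/2$ define the
edge residual
\begin{equation}\label{Re}
 R_e=\frac1\tau\Big[\dot\ell\,(\theta-z\theta')
 -\frac\ell\tau\,\theta\,(1-\theta')-h_{xxt}+\frac{h_{xx}}\tau\Big].
\end{equation}
It is supported in $|z|\le1$. Since $\dot\ell=\ell^{-2}/3$ and
$\ell/\tau\le2\ell^{-2}$, it satisfies
\begin{equation}\label{Rebound}
 |R_e|+\ell\,|\partial_xR_e|\le C\tau^{-1}\ell^{-2}.
\end{equation}

The smoothed rarefaction $r=h/t$ has residual $R=R_e$ with $\tau=t$, and the
first two terms of (\ref{Re}) make up $r_t+rr_x$. Hence, for $t\ge t_0$,
\begin{equation}\label{rprop}
 r_x\ge0,\qquad |r|\le|x|/t,\qquad |r_t|\le Cr_x+Ct^{-5/3},\qquad
 \|R\|\le Ct^{-3/2}.
\end{equation}
Let $\E=1+\|u(\cdot,0)-b\|_{H^1}^2$. We apply (\ref{mono}) with $\ub=b$ up
to time $t_0$, and (\ref{mono}) and (\ref{energy}) with $\ub=r$ afterwards.
For every solution of (\ref{bbm}) in $\X$ this gives
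\begin{equation}\label{global}
 \sup_{t\le t_0}\|u-b\|_{H^1}^2+\sup_{t\ge t_0}\|u-r\|_{H^1}^2
 +\int_{t_0}^\infty\!\!\int r_x(u-r)^2\,dx\,dt\le C\E .
\end{equation}

\section{The expansion shock}

The symmetry $u\mapsto Au(x,At)$ allows us to take $A=1$ in (\ref{data}),
so that $u_\pm=\pm1$. The composite solution of \cite{EHS} can then be
written as
\begin{equation}\label{uc}
 u_c=\frac{g(x)+k(x,t)}{\tau},\qquad
 g=\frac2\eps\tanh\frac x\eps,\qquad \tau=t+\frac2\eps .
\end{equation}
Let $m=m(t)=\min\{1+t,1/\eps\}$. The positive constants $c$, $C$, $\eps_0$
in this section are absolute.

\begin{theorem}\label{t1}
Let $0<\eps\le1$ and let $u$ solve (\ref{bbm}) with
$u(x,0)=\tanh(x/\eps)+w_0(x)$, where $w_0\in H^1(\R)$.

(a) For all $t\ge0$, $\|u-u_c\|_{H^1}\le\|w_0\|_{H^1}+C\eps^{1/2}$.

(b) If $w_0=0$, then for all $t\ge0$,
\[
 \|u-u_c\|\le C\eps m^{1/2},\qquad \|(u-u_c)_x\|\le C\eps m^{1/6},\qquad
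 \|u-u_c\|_\infty\le C\eps m^{1/3}.
\]

(c) If $w_0=0$, $\eps\le\eps_0$ and $t\ge8$, then
$\sup_{s\le t}\|(u-u_c)(\cdot,s)\|_\infty\ge c\,\eps\,m(t)^{1/3}$.
\end{theorem}

Thus the maximum error over all $x$ and $t$ has exact order $\eps^{2/3}$.
The approximation is better inside the shock. Since $u-u_c$ is odd, the
second bound in (b) gives
\begin{equation}\label{innererr}
 |(u-u_c)(\eps\xi,t)|\le C\eps^{4/3}|\xi|^{1/2}.
\end{equation}
The amplitude law $1/(1+\frac12\eps t)$ therefore holds with small relative
error for $t\ll\eps^{-7/3}$, far beyond the time scale $1/\eps$ on which it
was derived.

\subsection{The residual}

We compare $u$ with $\ub=(g+h)/\tau$. This function is odd and increasing,
with $|\ub|\le1$ and $\ub(x,0)=\tanh(x/\eps)$. Note that $\tau\ge\ell^3$,
and that for each fixed $0<\beta<1$,
\begin{equation}\label{time}
 \frac{(1+t)^\beta}{\tau}\le\eps m^\beta,\qquad
 \int_0^t\frac{(1+s)^{\beta-1}}{s+2/\eps}\,ds\le C\eps m^\beta .
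\end{equation}
The difference $h-k$ is supported within distance $\ell$ of $x=\pm t$, with
$|h-k|\le\ell$ and $|h_x-k_x|\le1$. By (\ref{time}), $\ub-u_c$ obeys the
three bounds in (b). It therefore suffices to prove (a) and (b) for
$w=u-\ub$.

Because $g''+gg'=0$, the residual of $\ub$ is the odd function $R=R_i+R_e$
given for $x>0$ by
\begin{equation}\label{split}
 R_i=\frac{hg'+(1-h_x)(2/\eps-g)}{\tau^2},\qquad
 R_e=\frac1\tau\Big[h_t-(1-h_x)\frac{2/\eps+h}{\tau}-h_{xxt}
 +\frac{h_{xx}}{\tau}\Big].
\end{equation}
For $t\ge2$, this $R_e$ coincides with (\ref{Re}). For $t\le2$, it is
$O(1/\tau)$ and supported in $|x|\le4$. From $|h|\le|x|$ we obtain
\begin{equation}\label{Ri}
 |R_i|\le C\eps^{-1}\tau^{-2}e^{-|x|/\eps}.
\end{equation}
As $R_i$ is odd, every $\varphi\in H^1$ satisfies
$|\langle R_i,\varphi\rangle|\le\|\varphi_x\|\int_0^\infty(2x)^{1/2}|R_i|\,dx$.
Hence
\begin{equation}\label{Rnorm}
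 \|R_i\|_{H^{-1}}\le C\eps^{1/2}\tau^{-2}\le C\tau^{-1}\ell^{-3},\qquad
 \|R_e\|\le C\tau^{-1}\ell^{-3/2}.
\end{equation}
Now (\ref{mono}) and (\ref{time}) give
\begin{equation}\label{H1}
 \|w(t)\|_{H^1}\le\|w_0\|_{H^1}+C\eps m^{1/2}.
\end{equation}
This proves (a) and the first bound in (b).

\subsection{The uniform error}

The energy alone gives only $O(\eps^{1/2})$ in the maximum norm. To improve
on this, we subtract the relative Hamiltonian from the relative energy on
the half line. Let $w_0=0$, so that $w$ is odd. For $t\le2$, the bounds in
(b) follow from (\ref{H1}). For $t\ge2$, put
\[
 Y^2=\int_0^\infty\big[w_x^2+(1-\ub)w^2\big]dx,\qquad
 G=\frac12Y^2-\frac16\int_0^\infty w^3\,dx,\qquad S=KR .
\]
We subtract (\ref{ham}), with $x_0=0$, from half of (\ref{energy}). Using
$q_x(0,t)=0$ and $\int_0^\infty Rw=\int_0^\infty(Sw+S_xw_x)$, we find
\begin{equation}\label{Gdot}
 \dot G=-\frac12q(0,t)^2-\frac12\int_0^\infty(\ub_t+\ub_x)w^2\,dx
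 -\int_0^\infty\Big[S_xw_x+(1-\ub)Sw-\frac12Sw^2\Big]dx .
\end{equation}
The flux through the shock has the favourable sign. So does the next term,
up to a small error, since (\ref{hform}) gives
\[
 \tau(\ub_t+\ub_x)=g'+(1-\ub)+\dot\ell\,(\theta-z\theta')\ge-C\ell^{-2}.
\]

For the last term we claim that, with norms taken on $x>0$,
\begin{equation}\label{S}
 \|S_x\|+\|(1-\ub)^{1/2}S\|\le C\tau^{-1}\ell^{-5/2},\qquad
 \|S\|_\infty\le C\tau^{-1}\ell^{-2}.
\end{equation}
The part $KR_i$ satisfies these bounds by (\ref{Rnorm}). For $S_e=KR_e$,
estimate (\ref{Rebound}) gives
\[
 \|\partial_xS_e\|\le C\tau^{-1}\ell^{-5/2},\qquad
 |S_e|\le C\tau^{-1}\ell^{-2}e^{-(|x-t|-\ell)_+}\quad(x>0).
\]
Also $\tau(1-\ub)\le(2/\eps-g)+|x-t|+\ell$ and
$\int_0^\infty(2/\eps-g)\,dx=2\log2$. Therefore
\[
 \int_0^\infty(1-\ub)S_e^2\,dx\le C\tau^{-3}\ell^{-2}\le C\tau^{-2}\ell^{-5},
\]
which proves (\ref{S}).

It follows that
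$\dot G\le C\tau^{-1}\ell^{-5/2}Y+C\tau^{-1}\ell^{-2}\|w\|^2$. By
(\ref{H1}), $\|w\|^2\le C\eps$ and $G(2)\le C\eps^2$. Moreover,
$|\int_0^\infty w^3|\le C\|w\|^{5/2}Y^{1/2}$. Integrating with the help of
(\ref{time}), we see that $Y_*=\max_{[2,t]}Y$ satisfies
\[
 Y_*^2\le C\eps m^{1/6}Y_*+C\eps^2m^{1/3}+C(\eps m^{1/2})^{5/2}Y_*^{1/2}.
\]
Since $(\eps m^{1/2})^{10/3}=\eps^2m^{1/3}(\eps m)^{4/3}\le\eps^2m^{1/3}$,
Young's inequality gives $Y_*\le C\eps m^{1/6}$. Finally,
$\|w\|_\infty^2\le\|w\|\,\|w_x\|\le C\eps^2m^{2/3}$. This proves (b).

\subsection{The edges of the simple waves}

The lower bound comes from the corners of $u_c$. Take $\eps_0\le1/8$, and
set
\[
 t_*=\min\{t,1/\eps\},\qquad \Lambda=t_*^{1/3}\ge2,\qquad d=u-u_c,\qquad
 \eta=\sup_{s\le t_*}\|d(\cdot,s)\|_\infty .
\]
Formula (\ref{split}) with $k$ in place of $h$ shows that the residual of
$u_c$ at time $s$ is, for $x>0$,
\[
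 R^c=-\tau^{-1}\delta'(x-s)-\tau^{-2}\delta(x-s)+R_i,
\]
where $R_i$ still satisfies (\ref{Ri}). Choose a smooth odd function $\psi$
supported in $[-1,1]$ with $\psi'(0)=1$, and put
$\psi^s(x)=\psi((x-s)/\Lambda)$ for $t_*/2\le s\le t_*$. The equation for
$d$ gives
\begin{equation}\label{test}
 \frac{d}{ds}\int d\,(\psi^s-\psi^s_{xx})\,dx
 =\int\Big[\Big(u_c-1+\frac d2\Big)d\,\psi^s_x+d\,\psi^s_{xxx}\Big]dx
 -\frac1{\tau\Lambda}-\int R_i\psi^s\,dx .
\end{equation}

The support of $\psi^s$ lies in $x\ge t_*/4\ge2$. There, (\ref{uc}) and (b)
give $|u_c-1|+|d|\le C\eps\Lambda\le C\Lambda^{-2}$. The first integral on
the right of (\ref{test}) is thus $O(\eta\Lambda^{-2})$, and the last is
$O(\eps^2e^{-t_*/4\eps})$. The integral on the left is $O(\eta\Lambda)$. We
integrate over $[t_*/2,t_*]$ and use $\tau\le3/\eps$, obtaining
\[
 \tfrac16\eps\Lambda^2\le C\eta\Lambda+C\eps^3 .
\]
For small $\eps_0$ this implies $\eta\ge c\,\eps\Lambda$. As $m\le2t_*$,
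the proof of Theorem~\ref{t1} is complete. \hfill$\square$

\section{General profiles and fluxes}

We turn to (\ref{gbbm}) with any smooth $f$, and with far field values
satisfying
\begin{equation}\label{rh}
 f(u_-)=f(u_+),\qquad f'(u_-)<0<f'(u_+).
\end{equation}
These are the conditions for a stationary expansive jump. The data are
$u(x,0)=\phi(x/\eps)$, where $\phi$ is Lipschitz, $\phi(\pm\infty)=u_\pm$,
and $|\phi'(\xi)|\le Ce^{-\sigma|\xi|}$ for some $\sigma>0$. We assume
neither monotonicity nor symmetry. Constants in this section may depend on
$f$, $\phi$ and the time $T_0$ introduced below, but not on $\eps$.

\subsection{The inner solution}

In the variables $\xi=x/\eps$ and $T=\eps t$, the leading order equation is
$U_{\xi\xi T}=f(U)_\xi$. We seek a continuous solution with limits
$a_\pm(T)$ such that $f(a_-)=f(a_+)$, so that
\begin{equation}\label{inner}
 U_{\xi T}=f(U)-f(a_\pm),\qquad U(\xi,0)=\phi(\xi).
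\end{equation}
Write $U=a_\pm+v$ for $\pm\xi>0$. The problem becomes
\begin{equation}\label{ode}
 v_T=\int_{\pm\infty}^\xi[f(a_\pm+v)-f(a_\pm)]\,d\xi',\qquad
 \dot a_\pm=\frac{f'(a_\mp)}{f'(a_-)-f'(a_+)}\int_\R[f(U)-f(a_\pm)]\,d\xi .
\end{equation}
Indeed, the second pair of equations keeps both $f(a_+)-f(a_-)$ and
$U(0+,T)-U(0-,T)$ equal to zero.

System (\ref{ode}) is a smooth ordinary differential equation for
$(a_-,a_+,v)$ in $\R^2\times e^{-\sigma|\xi|}L^\infty$. It has a unique
solution on an open interval containing $T=0$. By (\ref{ode}) and
(\ref{inner}), $|v|+|v_T|+|U_\xi|\le Ce^{-\sigma|\xi|}$ on compact
subintervals.

\subsection{The outer solution}

Let $X=\eps x$ and $\gamma_\pm=\pm f'(a_\pm)$. The outer solution of
$V_T+f(V)_X=0$ is carried by the characteristics that leave the shock:
\begin{equation}\label{outer}
 V=a_\pm(s)\ \text{ on }\ \pm X=\gamma_\pm(s)(T-s),\quad 0\le s\le T;
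 \qquad V=u_\pm\ \text{ for }\ \pm X\ge\gamma_\pm(0)T .
\end{equation}
Call $T_0>0$ \emph{admissible} if the inner solution exists on $[0,T_0]$ and
\begin{equation}\label{adm}
 \gamma_\pm(s)-(T-s)\dot\gamma_\pm(s)>0\qquad\text{for }0\le s\le T\le T_0 .
\end{equation}
This says that the characteristics diverge from the shock and do not focus.
By (\ref{rh}), every sufficiently small $T_0$ is admissible.

\subsection{Validity of the composite solution}

\begin{theorem}\label{t2}
Let $T_0$ be admissible. For all small $\eps$, the solution of (\ref{gbbm})
with data $\phi(x/\eps)$ exists for $0\le t\le T_0/\eps$, and on this
interval
\[
 \big\|u(x,t)-v(x/\eps,\eps t)-V(\eps x,\eps t)\big\|_{H^1_x}\le C\eps^{1/2}.
\]
\end{theorem}

\emph{Proof.} We first smooth the corners of $V$ by starting the boundary
data slightly early. Let $\delta=\eps^{2/3}$. Given $\eta>0$, choose a
smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,\infty)$ and to $0$ on
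some interval $(-\infty,-M]$, with $|z\chi'(z)|\le\eta$. Put
\[
 a^\delta_\pm(s)=u_\pm+\chi(s/\delta)(a_\pm(s)-u_\pm),\qquad
 \gamma^\delta_\pm=\pm f'(a^\delta_\pm).
\]
For $-M\delta\le s\le0$ and $z=s/\delta$, we have
$\gamma^\delta_\pm=\gamma_\pm(0)+O(\delta)$ and
$\dot\gamma^\delta_\pm=(\chi+z\chi')\dot\gamma_\pm(0)+O(\delta)$. Fix $\eta$
small. Then, for small $\delta$, inequality (\ref{adm}) holds for
$\gamma^\delta_\pm$ with a uniform positive lower bound, for all $s\le T$
and $0\le T\le T_0$.

The characteristics with $s\le T$ therefore define a solution $V^\delta$,
smooth on each side of $X=0$, with $V^\delta(0\pm,T)=a_\pm(T)$. Its first
derivatives are $O(1)$. It differs from $V$ only on two $X$-intervals of
length $O(\delta)$. On these intervals $V^\delta-V=O(\delta)$, and the third
derivatives of $V^\delta$ are $O(\delta^{-2})$. Elsewhere the third
derivatives are bounded and have bounded support. Measured in the variable
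$x$,
\begin{equation}\label{Vd}
 \|V^\delta-V\|_{H^1}\le C(\delta+\eps)(\delta/\eps)^{1/2}\le C\eps^{1/2},
 \qquad
 \|\eps^3V^\delta_{XXT}\|\le C\eps^{5/2}\delta^{-3/2}=C\eps^{3/2}.
\end{equation}

Set $W=V^\delta-a_\pm$ for $\pm x>0$, and $\ub=v+V^\delta=U+W$. Then $W$ is
continuous, $|W_x|\le C\eps$ and $|W|\le C\eps^2|\xi|$. The equations for
$U$ and $V^\delta$ reduce the residual to
\[
 R=\eps v_T+B_x-W_{xxt},\qquad
 B=f(a_\pm+v+W)-f(a_\pm+v)-f(a_\pm+W)+f(a_\pm).
\]
The function $B$ vanishes at $x=0$, and
$|B_x|\le C(|v_xW|+|vW_x|)\le C\eps(1+|\xi|)e^{-\sigma|\xi|}$. The first two
terms of $R$ are thus $O(\eps^{3/2})$ in $L^2_x$. The last is
$\eps^3V^\delta_{XXT}$ plus a point mass of size $O(\eps^2)$ at $x=0$. Hence
$\|R\|_{H^{-1}}\le C\eps^{3/2}$.

It remains to bound the integral $I$ in (\ref{energy}) from below. Here
$\ub_x$ can be negative and of size $1/\eps$, but the shock acts on $w$
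essentially at a single point. Suppose that $\|w\|_{H^1}\le\kappa\le1$. The
term $W_x$ contributes $O(\eps\|w\|^2)$ to $I$. The remainder is
\[
 \int U_\xi\Big[\tfrac12f''(U)+O(\kappa+\eps^2|\xi|)\Big]w(\eps\xi,t)^2\,d\xi .
\]
Now $|w(\eps\xi,t)-w(0,t)|\le|\eps\xi|^{1/2}\|w_x\|$, and
$\int U_\xi f''(U)\,d\xi=\gamma_++\gamma_-$ is bounded below by a positive
constant. For a small fixed $\kappa$ and all small $\eps$, we obtain
\[
 I\ge c\,w(0,t)^2-C\eps^{1/2}|w(0,t)|\,\|w_x\|-C\eps\|w\|_{H^1}^2
 \ge-C\eps\|w\|_{H^1}^2 .
\]

Thus $\frac{d}{dt}\|w\|_{H^1}\le C\eps\|w\|_{H^1}+C\eps^{3/2}$, while
$\|w(0)\|_{H^1}\le C\eps^{1/2}$ by (\ref{Vd}). Gronwall's inequality gives
$\|w\|_{H^1}\le C\eps^{1/2}<\kappa$ for $t\le T_0/\eps$. By continuation,
the solution exists and obeys this bound on the whole interval. Together
with (\ref{Vd}), this proves the theorem. \hfill$\square$

For the BBM equation with $u_\pm=\pm1$, we have $a_\pm=\pm a$ and
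\[
 \dot a=\frac14\int(U^2-a^2)\,d\xi .
\]
The profile $\tanh\xi$ gives $\dot a=-a^2/2$, as in \cite{EHS}. Other
profiles obey other laws. For the ramp $\phi=\max\{-1,\min\{\xi,1\}\}$, one
has $U_T(\xi,0)=\xi^3/6-\xi/2$ on $[-1,1]$, whence $\dot a(0)=-1/3$ and
$\ddot a(0)=1/5$. Any law $a=1/(1+\alpha T)$ would instead require
$\ddot a(0)=2\dot a(0)^2=2/9$. If the profile overshoots enough that
$\int(\phi^2-1)\,d\xi>0$, the shock begins by growing.

\section{Lifetime and decay}

We return to (\ref{bbm}), now with arbitrary $u_-<0<u_+$ and arbitrary data
$u_0\in\X$. We measure the amplitude near the origin, and its root mean
square in time, by
\[
 \A(t)^2=2p(0,t)=\frac12\int e^{-|x|}u(x,t)^2\,dx,\qquad
 \bar\A(t)^2=\frac1t\int_0^t\A(s)^2\,ds .
\]
A jump from $-A$ to $A$ has $\A=A$, and the composite solution (\ref{uc})
has $\A=O(1/t)$.

\begin{theorem}\label{t3}
Let $u$ solve (\ref{bbm}) with data $u_0\in\X$, and let
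$\E=1+\|u_0-b\|_{H^1}^2$.

(a) As $t\to\infty$, $u(x,t)\to0$ uniformly on bounded sets of $x$.

(b) For $t\ge\E$ we have $\bar\A(t)\le C(\E/t)^{1/3}$, where $C$ depends
only on $u_\pm$ and $b$.

(c) Let $\lambda>0$ and suppose that
$\Delta=\int_{-\lambda}^\lambda u_0'(x)\cos^2(\pi x/2\lambda)\,dx$ is
positive. Then
\[
 \bar\A\Big(\frac{4\pi^2}{\lambda\Delta}\Big)
 \ge\frac{\Delta\,e^{-\lambda/2}}{2\pi}.
\]

(d) If $\A(t)=O(1/t)$ as $t\to\infty$, then $u_0$ is real analytic on $\R$.
\end{theorem}

\subsection{Disappearance of the shock}

Fix $x_0$ and apply (\ref{ham}) with $\ub=r$ and $w=u-r$. By (\ref{global}),
the relative Hamiltonian is bounded. By (\ref{rprop}) and (\ref{global}),
the last term of (\ref{ham}) is absolutely integrable in time. Hence
$\int_{t_0}^t(q^2-q_x^2)(x_0,s)\,ds$ is bounded.

Now $q=p-K(r^2/2)$. At $x_0$, both $K(r^2/2)$ and its derivative are at most
$(x_0^2+2)/2t^2$ in modulus, while $p$ and $p_x$ are bounded. We may
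therefore replace $q$ by $p$. The resulting integrand is nonnegative by
(\ref{ppm}), so
\begin{equation}\label{morawetz}
 \int_0^\infty\Big(\int_{-\infty}^{x_0}e^{y-x_0}u^2\,dy\Big)
 \Big(\int_{x_0}^\infty e^{x_0-y}u^2\,dy\Big)dt<\infty
 \qquad\text{for every }x_0 .
\end{equation}

Suppose that $|u(x_n,t_n)|\ge\eta>0$ with $x_n\to x_0$ and $t_n\to\infty$.
The solution is uniformly continuous, because $\|u_x\|$ and $|u_t|\le p$ are
bounded. For large $n$, we thus have $|u|\ge\eta/2$ on a square of fixed
size centred at $(x_0,t_n)$. This contradicts (\ref{morawetz}) and proves
(a).

\subsection{The rate of decay}

The quantity $\A^2/2$ is the flux of $u$ through the origin. For any
$\Lambda>0$, the first equation in (\ref{pform}) gives
\begin{equation}\label{mass}
 \frac12\int_{t_1}^{t_2}\A^2\,dt
 =\Big[\int_0^\Lambda\Big(1-\frac x\Lambda\Big)u\,dx\Big]_{t_1}^{t_2}
 +\frac1\Lambda\int_{t_1}^{t_2}\!\!\int_0^\Lambda p\,dx\,dt .
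\end{equation}
Take $t_1=t\ge t_0$, $t_2=2t$ and $\Lambda\ge1$. We have
$|u|\le|x|/t+|w|$ and $\|w\|^2\le C\E$. Hence
\[
 \int_t^{2t}\A^2\,ds\le C\Big(\frac{\Lambda^2}{t}+(\Lambda\E)^{1/2}
 +\frac{t\E}{\Lambda}\Big).
\]
With $\Lambda=t^{2/3}\E^{1/3}$, each term equals $t^{1/3}\E^{2/3}$. We sum
over dyadic intervals and add $\int_0^{t_0}\A^2\le C\E$. For $t\ge\E$ the
result is $\int_0^t\A^2\le Ct^{1/3}\E^{2/3}$, which is (b).

\subsection{The lifetime}

Let $\psi=\cos^2(\pi x/2\lambda)$ on $[-\lambda,\lambda]$, and put
$\mu(t)=\int_{-\lambda}^\lambda u_x\psi\,dx$. Integration by parts and the
Cauchy-Schwarz inequality give $\mu^2\le(\pi^2/\lambda)\int u^2\psi\,dx$.
Since $\int\psi\,dx=\lambda$, the second equation in (\ref{pform}) yields
\[
 \dot\mu\ge\frac{\lambda}{2\pi^2}\mu^2-\frac12\lambda e^\lambda\A^2,\qquad
 \mu(0)=\Delta .
\]
Let $t_*=4\pi^2/(\lambda\Delta)$, and suppose that
$\lambda e^\lambda\int_0^{t_*}\A^2\le\Delta$. Then, on $[0,t_*]$,
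\[
 \mu\ge y:=\frac\Delta2+\frac{\lambda}{2\pi^2}\int_0^t\mu^2\,ds,
 \qquad\text{so}\qquad \dot y\ge\frac{\lambda}{2\pi^2}y^2 .
\]
This forces $y$ to blow up by time $t_*$, which is impossible for a global
solution. Thus $\int_0^{t_*}\A^2>\Delta e^{-\lambda}/\lambda$, and (c)
follows.

\subsection{Analyticity}

The idea for (d) is to use $x$ as the evolution variable. Let $B_j$ be the
Banach space of continuous functions on $[0,\infty)$ with finite norm
$\sup_t(1+t)^j|\cdot|$. If $\A=O(1/t)$, then
$|p_x|\le p\le Ce^{|x|}(1+t)^{-2}$. By (a) and (\ref{pform}),
\[
 u(x,t)=\int_t^\infty p_x(x,s)\,ds .
\]
Consequently $\mathbf y(x)=(u,p,p_x)(x,\cdot)$ is locally bounded in
$B_1\times B_2\times B_2$. Using $p_{xx}=p-u^2/2$ and differentiating under
the integral, we find, for each $t$,
\begin{equation}\label{spatial}
 \partial_x\mathbf y=\Big(\int_t^\infty\big(y_2-\tfrac12y_1^2\big)ds,\ \ y_3,\ \
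 y_2-\tfrac12y_1^2\Big).
\end{equation}

The right hand side is a continuous quadratic polynomial map of
$B_1\times B_2\times B_2$ into itself. Hence $\mathbf y$ is locally
Lipschitz in norm and solves (\ref{spatial}) in this space. Picard iteration
on a small complex disc, together with uniqueness, shows that $\mathbf y$ is
analytic near every real $x$. Evaluating $y_1$ at $t=0$ proves (d) and
completes the proof of Theorem~\ref{t3}. \hfill$\square$

\subsection{Consequences}

\begin{corollary}\label{c1}
For a dense set of data in $\X$, there is a $c>0$ such that
$\bar\A(t)\ge c\,t^{-1/3}(\log t)^{-2/3}$ for all large $t$. The exponent in
Theorem~\ref{t3}(b) is therefore optimal. Moreover, adding any nonzero
smooth function of compact support to (\ref{data}) gives a solution with
$\limsup_{t\to\infty}t\A(t)=\infty$.
\end{corollary}

\emph{Proof.} Take an odd $\zeta\in H^1$ equal to $x^{1/2}/\log(1/x)$ for
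small $x>0$, and add any positive multiple of $\zeta$ to smooth data. As
$\lambda\to0$, we have $\Delta\asymp\lambda^{1/2}/\log(1/\lambda)$. The time
$t=4\pi^2/(\lambda\Delta)$ depends continuously on $\lambda$, so it takes
every large value, and $\Delta\asymp t^{-1/3}(\log t)^{-2/3}$. Now apply
(c). The last assertion follows from (d). \hfill$\square$

The next result includes the asymmetric steps studied numerically in
\cite{EHS,CEHS}. It shows that their lifetime, in the mean square sense, is
also of order $1/\eps$.

\begin{corollary}\label{c2}
Let $u_-<0<u_+$, $\phi\in\X$ and $u_0=\phi(x/\eps)$. There are positive
constants $T_*$, $c$, $C$, independent of $\eps\in(0,1]$, such that
\[
 \bar\A(T_*/\eps)\ge c,\qquad \bar\A(T/\eps)\le CT^{-1/3}\quad\text{for }T\ge C .
\]
There is no sequence $\eps\to0$ along which $u(X/\eps,T_*/\eps)$ converges
weakly in $L^2_{\rm loc}$ to the entropy solution $k(X,T_*)/T_*$.
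\end{corollary}

\emph{Proof.} Since $\E\le C/\eps$, the upper bound follows from (b). For
the lower bound, use (c) with $\lambda=M\eps$. Then $\Delta$ is independent
of $\eps$ and tends to $u_+-u_-$ as $M\to\infty$. We fix $M$ with $\Delta>0$
and set $T_*=4\pi^2/(M\Delta)$.

The entropy solution $r_0=k/t$ satisfies (\ref{mass}) with zero on the left
and $r_0^2/2$ in place of $p$. Put $d=u-r_0$, so that $\|d\|^2\le C/\eps$ by
(\ref{global}), and write
\[
 p-\tfrac12r_0^2=K\big(r_0d+\tfrac12d^2\big)+\tfrac12(K-1)r_0^2 .
\]
The last term is bounded in $L^1$, because $r_0^2$ has bounded variation.
For $\Lambda=N/\eps$ with $N\ge1$, it follows that
$\Lambda^{-1}\int_0^\Lambda|p-r_0^2/2|\,dx\le CN^{-1/2}$. We subtract the
two versions of (\ref{mass}) on $[0,T_*/\eps]$ and multiply by $\eps$. This
gives
\[
 \tfrac12c^2T_*\le\int_0^N\Big(1-\frac XN\Big)d(X/\eps,T_*/\eps)\,dX
 +C\eps N^{1/2}+CN^{-1/2}.
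\]
For a large fixed $N$, the integral stays away from zero as $\eps\to0$.
\hfill$\square$

\section{Discussion}

The second equation in (\ref{pform}) explains why the decay depends on the
fine structure of the data. Singularities of BBM solutions stay where they
are (see \cite{HP}), and the slope at a point can fall only at a rate of
order $\A^2$. Removing a rise $\Delta$ of width $\lambda$ therefore requires
$\int\A^2\,dt$ of order $\Delta/\lambda$. Finite energy permits $\Delta$ to
be almost as large as $\lambda^{1/2}$, and Theorem~\ref{t3}(c) converts this
into the exponent $1/3$.

Some questions remain open. Analyticity is necessary for the $1/t$ law, but
we have not shown that it is sufficient. For the unperturbed data
(\ref{data}), estimate (\ref{innererr}) verifies the law only for
$t\ll\eps^{-7/3}$. Theorem~\ref{t2} stops when the outer characteristics
focus. For asymmetric steps, Corollary~\ref{c2} gives the lifetime but does
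not describe the solitary waves that are shed. The Boussinesq system of
\cite{EHS,EHS2} is not treated here.

\section{Conclusions}

The composite solution of El, Hoefer and Shearer approximates an exact BBM
solution for all time, with an error of order $\eps^{2/3}$ that is attained
at the edges of the simple waves. Expansion shocks also occur for general
profiles and fluxes, with an amplitude law determined by the inner problem
(\ref{ode}). Every finite energy BBM expansion shock eventually disappears.
Its root mean square amplitude decays at least as fast as $t^{-1/3}$, and no
larger exponent holds for all such data.

\end{document}
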